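\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{prop}[theorem]{PROPOSITION}
\newtheorem{remark}[theorem]{REMARK}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Inverse Scattering at a Fixed Energy for Potentials\\
with Arbitrary Power Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much of a potential on $\R^d$, $d\ge3$, is encoded in the
forward singularity of the scattering amplitude at one positive energy. The
potential may be any symbol of negative order. It is determined modulo the
Schwartz class and, in the long-range case, modulo a translation. Knowledge of
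the whole scattering matrix does not remove the Schwartz ambiguity: every radial
potential has non-trivial, almost exponentially decreasing perturbations which
leave this matrix unchanged. In particular, there are transparent Schwartz
potentials in $\R^3$.
\end{abstract}

\section{Introduction}

The purpose of this paper is to find out to what extent the scattering matrix
$S(\lambda)$ of the operator $H=-\Delta+V$ in $L^2(\R^d)$, given at a single
energy $\lambda>0$, determines $V$. Our only assumption is that $V$ is real and
belongs to the class $\cS^{-\rho}$, that is,
\begin{equation}\label{V}
|\partial^\alpha V(x)|\le C_\alpha(1+|x|)^{-\rho-|\alpha|}
\quad\text{for all }\alpha,\quad\text{with some }\rho>0.
\end{equation}
We call $V$ short-range if one can take $\rho>1$. The Schwartz class is denoted
by $\cS=\cS^{-\infty}$.

The closest earlier work is that of Weder and Yafaev \cite{WY}. For $d\ge3$ they
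considered potentials which, up to a short-range term, are finite sums of
homogeneous functions of orders $-\rho_j$, $1/2<\rho_j\le1$. They recovered these
functions from the forward singularity of the scattering amplitude, and they
indicated, without proof, that the method should extend to $\rho_j>0$. Expansions
of short-range potentials in homogeneous terms were recovered by Joshi and
S\'a Barreto \cite{JS} and by Weder and Yafaev \cite{WY0}. Joshi \cite{J} allowed
a Coulomb background, and Nicoleau \cite{Ni} treated long-range expansions using
an interval of energies. The direct problem for all $\rho>0$ was solved by Yafaev
\cite{Y}; see also Nakamura \cite{Na}.

As for the potential itself, Novikov \cite{No} proved that for $d=3$ it is
determined by $S(\lambda)$ within the class of exponentially decreasing functions;
see \cite{ER,UV} for $d\ge3$. The transparent potentials of Newton and Sabatier
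(see \cite{CS}), for which $S(\lambda)=I$, oscillate and decay only as
$|x|^{-3/2}$, so that they violate \eqref{V}. For $d=2$, Grinevich \cite{G} found
transparent potentials with regular decay $|x|^{-2}$, and Grinevich and Novikov
\cite{GN} found radial ones in $\cS$. Separation of variables carries the latter
over to even dimensions. We know of no earlier example in $\cS$ for odd $d\ge3$.

Our results are as follows. Suppose that the scattering amplitudes of $V_1$ and
$V_2$ at the energy $\lambda$ have the same forward singularity. Then $V_1-V_2$ is
short-range; this holds for every $\rho>0$ and also for $d=2$. Let $d\ge3$. If the
two scattering matrices refer to the same free dynamics, then $V_1-V_2\in\cS$, and
incident directions from one great circle suffice (Theorem~\ref{T1}). If the
potentials are not short-range and the modified free dynamics are arbitrary, then
\[
V_1-V_2(\cdot+x_0)\in\cS\quad\text{for some }x_0\in\R^d,
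\]
and the converse is also true (Theorem~\ref{T2}). No homogeneity is assumed.

One would like to go further and prove that the whole of $S(\lambda)$ determines
$V$ when $d\ge3$. This is false. For every radial $V$ and every $\gamma<1$ we
construct real $W\neq0$, with all derivatives $O(e^{-|x|^\gamma})$, such that $V$
and $V+W$ have the same $S(\lambda)$ (Theorem~\ref{T3}). Thus exponential decay in
Novikov's theorem cannot be replaced by $O(e^{-|x|^\gamma})$.

The proofs have three main steps.

1. For $\rho\le1/2$ the symbol of $S(\lambda)$ oscillates too fast for the usual
pseudodifferential calculus. We compute only the \emph{ratio} of two such symbols.
To leading order its logarithm is the $X$-ray transform of $V_1-V_2$, however
small this difference is compared with $V_1$ and $V_2$.

2. As in \cite{WY0,WY}, we invert the Radon transform in planes avoiding the
origin. This improves the decay of $V_1-V_2$, and the argument can be repeated.

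3. For radial potentials we express squares of Bessel functions through products
of perturbed solutions. At positive energy the kernels involved grow slower than
any exponential. This reduces non-uniqueness to a fixed point problem.

Sections 2 and 3 deal with the direct problem, and Section 4 with the Radon
transform. Uniqueness and reconstruction are treated in Section 5, and
non-uniqueness in Section 6.

\section{Long-Range Scattering}

By a dilation we assume that $\lambda=1$. We also take $0<\rho<1$ and $d\ge2$. We
write $\hat f(\xi)=\int e^{-i\ip x\xi}f(x)\,dx$ and
\[
(I_\pm f)(x,\omega)=\int_0^\infty f(x\pm t\omega,\omega)\,dt,\qquad
X=I_++I_-,\qquad\omega\in\Sp .
\]
A function is \emph{flat} at a point if it vanishes there with all derivatives. By
\emph{interpolation} we mean the following consequence of the Landau--Kolmogorov
inequalities on dyadic shells: a symbol of any order which is $O(|x|^{m})$ belongs
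to $\cS^{m+\eps}$ for all $\eps>0$. This is uniform in parameters.

Let $\cS^m_\pm$ consist of the smooth functions on $\R^d\times\Sp$ such that
$|\partial_x^\alpha\partial_\omega^\beta f|\le C(1+|x|)^{m-|\alpha|}$ in each cone
$\pm\ip x\omega\ge-c|x|$, $c<1$. In these cones $|x\pm t\omega|\ge c'(|x|+t)$ for
$t\ge0$. Hence $I_\pm$ maps $\cS_\pm^{-m}$ into $\cS_\pm^{1-m}$ if $m>1$, and
$f=\mp I_\pm\ip\omega{\nabla f}$ for $f$ of negative order.

We call $\Phi_\pm\in\cS_\pm^{1-\rho}$ \emph{phases} of $V$ if
$\operatorname{Im}\Phi_\pm\in\cS^{-\rho}_\pm$ and
\begin{equation}\label{ric}
2\ip\omega{\nabla\Phi_\pm}+\ip{\nabla\Phi_\pm}{\nabla\Phi_\pm}
-i\Delta\Phi_\pm+V\in\cS_\pm^{-\infty},
\end{equation}
the bracket being bilinear. This says that $\psi_\pm=e^{i\ip x\omega+i\Phi_\pm}$
solves $H\psi=\psi$ up to a rapidly decreasing error in the cones. Such solutions
are obtained from the eikonal and transport equations \cite{Y}, by summing the
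series asymptotically and putting the amplitude in the exponent.

Let $J_\pm$ be the Isozaki--Kitada modifiers \cite{IK,Y}, whose symbols at our
energy are $e^{i\Phi_\pm}$, cut off to the cones. The wave operators are
\[
\mathbf W_\pm=\mathop{\text{s-lim}}_{t\to\pm\infty}e^{itH}J_\pm e^{it\Delta}.
\]
The scattering matrix $S$ is the fibre of $\mathbf W_+^*\mathbf W_-$ at
$\lambda=1$. It is unitary in $L^2(\Sp)$. Terms of negative order in $\Phi_\pm$ do
not affect $S$. Adding smooth real functions $\theta_\pm(\omega)$ to $\Phi_\pm$
replaces $S$ by
\begin{equation}\label{gauge}
e^{-i\theta_+}Se^{i\theta_-}.
\end{equation}
This is the usual freedom in the choice of the modified free dynamics
\cite[Section 2]{WY}. We call any operator \eqref{gauge} a scattering matrix of
$V$. Note that the potential $V(x+x_0)$ with the phases
\begin{equation}\label{transl}
\Phi_\pm(x+x_0,\omega)+\ip{x_0}\omega
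\end{equation}
has the same scattering matrix as $V$ with the phases $\Phi_\pm$. Indeed, both
wave operators are multiplied on the left by the same translation.

Let $\Phi_\pm^{(j)}$ be phases of $V_j\in\cS^{-\rho}$, $j=1,2$, and suppose that
\begin{equation}\label{W}
W:=V_1-V_2\in\cS^{-m},\qquad m\ge\rho,\quad m\ne1 .
\end{equation}
By \eqref{ric}, the difference $D_\pm=\Phi_\pm^{(1)}-\Phi_\pm^{(2)}$ satisfies,
modulo $\cS_\pm^{-\infty}$,
\[
2\ip\omega{\nabla D_\pm}+W
=i\Delta D_\pm-\ip{\nabla\Phi^{(1)}_\pm+\nabla\Phi_\pm^{(2)}}{\nabla D_\pm}.
\]
If $\nabla D_\pm\in\cS_\pm^{-p}$, $p\ge\rho$, the right-hand side is in
$\cS_\pm^{-p-\rho}$. Applying $I_\pm\nabla$ we get
$\nabla D_\pm\mp\frac12I_\pm\nabla W\in\cS_\pm^{-p-\rho}$, so $p$ can be replaced by
$\min(m,p+\rho)$. Starting from $p=\rho$, we reach $p=m$ in finitely many steps. If
$m<1$, we integrate $\nabla D_\pm$ from the origin. If $m>1$, we put
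$D_\pm^0=\mp I_\pm\ip\omega{\nabla D_\pm}$, which has the same gradient as $D_\pm$.
Since $\operatorname{Im}D_\pm\to0$, we arrive at the following statement.

\begin{prop}\label{P1}
Under condition \eqref{W}, $D_\pm=\theta_\pm(\omega)+D_\pm^0$, where
$D_\pm^0\in\cS_\pm^{1-m}$ and $\theta_\pm$ are smooth and real. For $m<1$ we take
$\theta_\pm=0$. Moreover,
\begin{equation}\label{R}
R_\pm:=\nabla D_\pm\mp\tfrac12I_\pm\nabla W\in\cS_\pm^{-m-\rho}.
\end{equation}
\end{prop}

In particular, the phases of one potential are unique up to $\theta_\pm(\omega)$
and $\cS_\pm^{-\infty}$. Hence they do not depend on which admissible $\rho$ is used.

If $m>1$ and $\theta_\pm=0$, we say that the scattering matrices $S_1$ and $S_2$
are \emph{matched}. This means that they are defined by the same free dynamics.
The usual scattering matrices of two short-range potentials are matched.

\section{The Structure of the Scattering Matrix}

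The kernel $s(\nu,\omega)$ of $S$ is the scattering amplitude. Fix $n\in\Sp$, and
put $\Pi=n^\perp$ and $\Omega=\{\omega\in\Sp:\ip\omega n>\sqrt3/2\}$. We use the
following result of Yafaev \cite{Y}, valid for all $\rho>0$.

\begin{theorem}\label{TY}
The kernel $s$ is smooth for $\nu\ne\omega$. On $\Omega\times\Omega$ it differs by
a smooth function from the oscillatory integral
\[
\frac{(2\pi)^{1-d}}{2i}\int_\Pi\Big(\overline{\psi_+(z,\nu)}\,
\partial_n\psi_-(z,\omega)-\overline{\partial_n\psi_+(z,\nu)}\,
\psi_-(z,\omega)\Big)dz .
\]
\end{theorem}

In \cite{Y} this is stated with finitely many terms of the transport series and a
remainder of arbitrarily high finite smoothness. The two forms are equivalent,
since an amplitude of order less than $1-d-p$ contributes a $C^p$ kernel. By
Proposition~\ref{P1} and \eqref{gauge}, the formula holds for every choice of
phases.

Let $\chi\in C_0^\infty(\Omega)$ equal $1$ near a closed cap $\Omega_0$. We define
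the symbol of $S$ by
\[
a(y,\omega)=\int_{\Sp}s(\nu,\omega)\chi(\nu)e^{i\ip{\nu-\omega}y}d\nu,
\qquad y\in\Pi,\ \omega\in\Omega_0 .
\]
Up to $O(|y|^{-\infty})$ it depends only on the singularity of $s(\cdot,\omega)$ at
$\nu=\omega$. Let $\eta$ be the projection of $\nu-\omega$ on $\Pi$. By
Theorem~\ref{TY}, $a=\cJ[F,b]+O(|y|^{-\infty})$, where
\begin{gather*}
\cJ[F,c](y)=(2\pi)^{1-d}\int_\Pi\!\int_\Pi
e^{i\ip\eta{y-z}+iF(z,\eta)}c(z,\eta)\,d\eta\,dz,\\
F=\Phi_-(z,\omega)-\overline{\Phi_+(z,\nu)},\qquad
b=\chi(\nu)\frac{\ip{\omega+\nu+\nabla\Phi_-(z,\omega)
+\nabla\overline{\Phi_+(z,\nu)}}n}{2\ip\nu n}.
\end{gather*}

Consider any $F\in\cS^{1-\rho}$ with $\operatorname{Im}F\in\cS^{-\rho}$, and any
$c\in\cS^p$ compactly supported in $\eta$. Here the symbol estimates in $z$ are
required for all $\eta$-derivatives. We claim that, as $L=|y|\to\infty$,
\begin{equation}\label{sp}
\cJ[F,c](y)=e^{i\Lambda(y)}\big(c(y,0)+O(L^{p-\rho})\big),
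\end{equation}
where $\Lambda$ is real and independent of $c$. The estimate is uniform on bounded
sets of symbols.

Indeed, the factor $e^{-\operatorname{Im}F}\in1+\cS^{-\rho}$ can be included in $c$.
Where $|z-y|\ge L/4$, the $\eta$-gradient of the phase is of exact size $L+|z|$,
and integration by parts gives $O(L^{-\infty})$. In the remaining part put
$z=y+Lw$, $|w|\le1/2$. The phase divided by $L$ is then $-\ip\eta w+O(L^{-\rho})$ in
$C^\infty$. It has a single critical point, which is $O(L^{-\rho})$. The Hessian
there has signature zero and determinant of modulus $1+O(L^{-\rho})$. So \eqref{sp}
is the leading term of the stationary phase formula.

Integration by parts in $z$ also gives
\begin{equation}\label{ibp}
\cJ[F,\eta_jc]=\cJ[F,\,c\,\partial_{z_j}F-i\partial_{z_j}c].
\end{equation}
Thus each factor $\eta_j$ lowers the order of an amplitude by $\rho$.

Now take two potentials satisfying \eqref{W}, and put
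$\Psi=D_-^0-\overline{D_+^0}$. By \eqref{R},
\begin{equation}\label{Psi}
\nabla\Psi=-\tfrac12X\nabla W+R_--\overline{R_+},\qquad
\Psi=-\tfrac12XW+O(|y|^{1-m-\rho})\ \text{ on $\Pi$ if }m>1 .
\end{equation}
We join the two integrals by the path $\cJ^t=\cJ[F^t,b^t]$, $0\le t\le1$, where
$F^t=F_2+t(F_1-F_2)$ and $b^t=b_2+t(b_1-b_2)$. By \eqref{sp},
$\cJ^t=e^{i\Lambda^t}(1+O(L^{-\rho}))$. Further,
\[
\partial_t\cJ^t=\cJ[F^t,\ i(F_1-F_2)b^t+b_1-b_2],
\]
where $b_1-b_2\in\cS^{-m}\subset\cS^{1-m-\rho}$ and
\[
F_1-F_2=\big(\theta_-(\omega)-\theta_+(\omega)\big)
+\big(D^0_-(z,\omega)-\overline{D_+^0(z,\nu)}\big)
-\big(\theta_+(\nu)-\theta_+(\omega)\big).
\]
We compute the contributions of these three terms to $-i\partial_t\cJ^t/\cJ^t$. The
first is constant and contributes itself. By \eqref{sp}, the second contributes
$\Psi(y,\omega)+O(L^{1-m-\rho})$.

The third term has the form $-\ip{g(\eta)}\eta$, where $g(0)\in\Pi$ differs from the
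spherical gradient $\nabla\theta_+(\omega)$ by a multiple of $\omega$. By
\eqref{ibp} and \eqref{sp} it contributes $-\ip{g(0)}{\nabla_zF^t(y,0)}+O(L^{-2\rho})$.
By \eqref{R} for the pair $V_2,0$, we may replace $\nabla_zF^t(y,0)$ here by
$-\frac12X\nabla V_2(y,\omega)$, with an error $O(L^{-2\rho}+L^{-m})$. The latter
vector is orthogonal to $\omega$. If $\nabla\theta_+$ is flat at $\omega$, repeated
use of \eqref{ibp} shows that the third contribution is $O(L^{-\infty})$.

Integration over $t$ yields our comparison formula.

\begin{prop}\label{P2}
Assume \eqref{W}. For large $|y|$ we have $|a_j|\ge1/2$ and $a_1/a_2=e^{iN}$, where
$N$ is continuous and, uniformly in $\omega\in\Omega_0$,
\begin{gather*}
N(y,\omega)=\theta_-(\omega)-\theta_+(\omega)+\Psi(y,\omega)+N_0(y,\omega)
+O(|y|^{1-m-\rho}),\\
N_0=\tfrac12\ip{\nabla\theta_+(\omega)}{X\nabla V_2(y,\omega)}+O(|y|^{-2\rho}).
\end{gather*}
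The term $N_0$ may be omitted at those $\omega$ where $\nabla\theta_+$ is flat, in
particular if $m<1$.
\end{prop}

\section{Estimates for the Radon transform}

Let $r(p,e)$ be the integral of $v\in\cS^{-1-m}(\R^2)$, $m>0$, over the line
$\ip ue=p$. The inversion formula \cite{He} reads
\[
v(u)=\frac1{4\pi}\int_{\mathbb S^1}(|D_p|r)(\ip ue,e)\,de,\qquad
|D|g(p)=\frac1\pi\int_0^\infty\frac{2g(p)-g(p+h)-g(p-h)}{h^2}\,dh .
\]
(It extends to such $v$ by cutting off at infinity.) Consequently
\begin{equation}\label{C2}
\sup|v|\le C\sup\big(|r|+|\partial_p^2r|\big).
\end{equation}

Let $d\ge3$, $W\in\cS^{-m}$, and let $P$ be a two-dimensional subspace. Suppose
that for some $m'>m$
\begin{equation}\label{XW}
X\nabla W(\cdot,\omega)\in\cS^{-m'}(\omega^\perp)
\end{equation}
uniformly for unit vectors $\omega\in P$. Write $x=(u,z)\in P\times P^\perp$. For
$|z|\ge1$, apply \eqref{C2} to $v(u)=\nabla W(|z|u,z)$. This gives
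$|\nabla W(u,z)|\le C|z|^{-1-m'}$.

Put $\delta=(m'-m)/(m'+2)$. Every $x$ with $|x|=L$ large lies within distance
$L^{1-\delta}$ of a point where $|z|\ge L^{1-\delta}$. By the mean value theorem,
\[
|\nabla W(x)|\le CL^{-(1-\delta)(1+m')}+CL^{1-\delta}L^{-2-m}
=2CL^{-1-m-\delta}.
\]
Integrating from infinity and interpolating, we obtain the next result.

\begin{prop}\label{P3}
Let $d\ge3$ and $W\in\cS^{-m}$, $m>0$. If \eqref{XW} holds with $m'>m$ uniformly on
a great circle, then $W\in\cS^{-m-\eps}$ for every $\eps<(m'-m)/(m'+2)$.
\end{prop}

We shall also use two standard facts about the Fourier transform in $\R^k$. Let
$0<p<k$. If $f\in\cS^{-p}$, then $\hat f$ is integrable, decreases rapidly at
infinity, and
\begin{equation}\label{F}
|\partial^\alpha\hat f(\xi)|\le C_\alpha|\xi|^{p-k-|\alpha|}.
\end{equation}
Conversely, a symbol of negative order which satisfies \eqref{F} for $\alpha=0$
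belongs to $\cS^{-p+\eps}$ for all $\eps>0$. Both facts follow by dyadic
decomposition, the second after interpolation of the derivatives of $\hat f$.
Recall also that the Fourier transform of $Xf(\cdot,\omega)$ on $\omega^\perp$ is
the restriction of $\hat f$, for $\xi\neq0$.

Let $d=2$, and let \eqref{XW} hold uniformly on the circle. Denote by $e$ the
rotation of $\omega$ by $\pi/2$, and put $h(p,\omega)=\ip{X\nabla W(pe,\omega)}e$.
Then $i\tau\hat W(\tau e)=\int e^{-i\tau p}h(p,\omega)\,dp$. If $m'<1$, this is
$O(|\tau|^{m'-1})$ by \eqref{F}. If $1<m'<2$, it is $A(\omega)+O(|\tau|^{m'-1})$,
where
\begin{equation}\label{A}
A(\omega)=\int_{-\infty}^\infty h(p,\omega)\,dp .
\end{equation}
The function $A$ is continuous, and it is odd because
$h(p,-\omega)=-h(-p,\omega)$. The converse to \eqref{F} now gives the following.

\begin{prop}\label{P4}
Let $d=2$, let $W$ be a symbol of negative order, and let \eqref{XW} hold
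uniformly in $\omega$. If $0<m'<1$, or if $1<m'<2$ and $A=0$, then
$W\in\cS^{-m'+\eps}$ for all $\eps>0$.
\end{prop}

\section{Uniqueness and reconstruction theorems}

Let $\Sigma$ be a great circle in $\Sp$ (the whole circle if $d=2$), covered by
finitely many caps $\Omega_0$. Suppose that, for some $\beta>0$ and in each cap,
\begin{equation}\label{hyp}
a_1(y,\omega)-a_2(y,\omega)=O(|y|^{-\beta})
\quad\text{uniformly in }\omega\in\Sigma\cap\Omega_0 .
\end{equation}
If $s_1-s_2$ is smooth near the diagonal, this holds for all $\beta$.

Put $m_*=\sup\{m:W\in\cS^{-m}\}$. Decreasing $\rho$, we may assume $\rho<m_*$. We
show that the following situation is impossible:
\begin{quote}
$m_*<1+\beta$; $m_*<2$ if $d=2$; and either $m_*\le1$ or $\nabla\theta_+$ is flat
at all points of $\Sigma$.
\end{quote}
Fix $m'>m_*$ with $m'<\min(1+\beta,m_*+\rho)$. Require also $m'<2$ if $d=2$, and
$m'<1$ if $m_*<1$. Take $m<m_*$ so close to $m_*$ that $m+\rho>m'$, and $m>1$ if
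$m_*>1$.

By \eqref{hyp}, $N=2\pi j+O(|y|^{-\beta})$, where the integer $j$ is locally
constant for large $|y|$. Proposition~\ref{P2} gives
\begin{equation}\label{const}
\Psi(y,\omega)=2\pi j+\theta_+(\omega)-\theta_-(\omega)
+O(|y|^{-\beta}+|y|^{1-m-\rho}).
\end{equation}
By interpolation, the gradient of $\Psi$ along $\Pi$ is in $\cS^{-m'}$. The field
$X\nabla W$ is orthogonal to $\omega$ and constant in the direction $\omega$.
Therefore \eqref{Psi} implies \eqref{XW} on $\Sigma$. If $d\ge3$ and $m$ is close
enough to $m_*$, Proposition~\ref{P3} contradicts the definition of $m_*$.

For $d=2$ the contradiction comes from Proposition~\ref{P4}, once we check that
$A=0$ when $m_*\ge1$. If $m_*>1$, then $h=\partial_pXW$ and $XW\to0$, so $A=0$. Let
$m_*=1$. The field $R_\pm$ is curl-free and $O(|x|^{-m-\rho})$ in the half-plane
$\pm\ip xn\ge0$, and $m+\rho>1$. Closing the contour, we see that its integral
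along the line $\Pi$ vanishes. By \eqref{Psi}, the increment of $\Psi$ along $\Pi$
is thus $\pm A(\omega)/2$. By \eqref{const} it belongs to $2\pi\mathbb Z$. Since $A$
is continuous and odd, $A=0$.

This proves our first theorem.

\begin{theorem}\label{T1}
Let $d\ge2$ and let $V_1,V_2$ satisfy \eqref{V} with any $\rho>0$. Let $S_1,S_2$ be
any of their scattering matrices at one positive energy, and assume \eqref{hyp}.
Then $V_1-V_2$ is short-range.

Suppose in addition that $S_1,S_2$ are matched or, more generally, that
$\nabla\theta_+$ is flat on $\Sigma$. Then $V_1-V_2\in\cS^{-m}$ for all $m<1+\beta$
if $d\ge3$, and for all $m<\min(1+\beta,2)$ if $d=2$. In particular, if $d\ge3$ and
$s_1-s_2$ is smooth near the points $(\omega,\omega)$, $\omega\in\Sigma$, then
$V_1-V_2\in\cS$.
\end{theorem}

The restriction $m<2$ for $d=2$ agrees with the examples of \cite{G}.

\begin{remark}{\rm
The proof gives a reconstruction procedure. Let $d\ge3$. Suppose that, at infinity
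and up to a short-range term, $V_1$ is a sum of non-zero homogeneous functions $U_j$
of orders $-\rho_j$, where $0<\rho_1<\dots<\rho_k\le1$. When $U_1,\dots,U_{j-1}$ are
known, take for $V_2$ their sum, cut off near the origin, and compute $a_2$. By
Proposition~\ref{P2} with $m<\rho_j$ close to $\rho_j$, a continuous branch of
$N=-i\log(a_1/a_2)$ satisfies
\[
\lim_{L\to\infty}L^{\rho_j-1}\big(N(Ly,\omega)-N(Ly',\omega)\big)
=-\frac12\int_{y'}^y\ip{X\nabla U_j(z,\omega)}{dz},
\]
the path lying in $\Pi\setminus\{0\}$. This yields $\rho_j$ and $X\nabla U_j$. The
inversion formula in planes avoiding the origin then yields $U_j$. Thus the
theorem of \cite{WY} holds without the condition $\rho_1>1/2$.}
\end{remark}

Next we drop the condition on $\theta_+$. Let $d\ge3$ and let $s_1-s_2$ be smooth
near the diagonal. Suppose that $V_2$ is not short-range, so that
$\rho_*=\sup\{\rho:V_2\in\cS^{-\rho}\}\le1$. We already know that $W\in\cS^{-m}$
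with $m>1$. Hence Proposition~\ref{P2} applies with every $\rho<\rho_*$. Put
$\vartheta=\nabla\theta_+$. Since $N=2\pi j+O(|y|^{-\infty})$, it follows from
\eqref{Psi} that
\[
XW-\ip{\vartheta(\omega)}{X\nabla V_2}=O(|y|^{1-m-\rho}+|y|^{-2\rho}),
\qquad y\in\omega^\perp .
\]
Take $\rho$ close to $\rho_*$ and interpolate. The left-hand side is then in
$\cS^{-\rho_*-\sigma}(\omega^\perp)$ for some $\sigma\in(0,1)$, uniformly in
$\omega$. By \eqref{F} with $k=d-1$,
\[
\hat W(\xi)-i\ip{\vartheta(\omega)}\xi\hat V_2(\xi)=O(|\xi|^{\rho_*+\sigma-d+1}),
\qquad\xi\perp\omega .
\]
Subtraction eliminates $\hat W$. For $1/2\le|\xi|\le2$ and $\omega,\omega'\perp\xi$,
\begin{equation}\label{sub}
|\ip{\vartheta(\omega)-\vartheta(\omega')}\xi|\,|\hat V_2(\tau\xi)|
\le C\tau^{\rho_*+\sigma-d},\qquad0<\tau<1 .
\end{equation}

By the definition of $\rho_*$ and the converse to \eqref{F}, there are $\tau_l\to0$
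and unit vectors $e_l\to e$ such that
$|\hat V_2(\tau_le_l)|\ge\tau_l^{\rho_*-d+o(1)}$. Fix $\eps>0$. By \eqref{F}, the
$\xi$-gradient of $\hat V_2(\tau_l\xi)$ is $O(\tau_l^{\rho_*-d-\eps})$. So, for
large $l$,
\[
|\hat V_2(\tau_l\xi)|\ge\tau_l^{\rho_*-d+\eps}\quad\text{if }
|\xi-e_l|\le r_l:=\tau_l^{3\eps}.
\]

For $\xi$ near $e$ choose a unit vector $\omega'(\xi)\perp\xi$, smooth and
homogeneous of degree $0$, and put $g(\xi)=\ip{\vartheta(\omega'(\xi))}\xi$. On the
manifold $\mathcal M=\{(\xi,\omega):\xi\perp\omega\}$ consider
\[
f(\xi,\omega)=\ip{\vartheta(\omega)}\xi-g(\xi).
\]
By \eqref{sub}, $f=O(\tau_l^{\sigma-\eps})$ for $|\xi-e_l|\le r_l$. By Taylor's
formula on balls of radius comparable to $r_l$, the derivatives of $f$ of order $j$
at the points $(e_l,\omega)$ are $O(r_l^{-j}\tau_l^{\sigma-\eps}+r_l)$. Since $\eps$
is arbitrary, $f$ is flat at every point $(e,\omega)\in\mathcal M$.

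Given $\zeta\in\R^d$, choose $\omega$ orthogonal to $e$ and $\zeta$; here we use
$d\ge3$. The function $t\mapsto f(e+t\zeta,\omega)$ is flat at $0$. Hence all
derivatives of $g$ of order $\ge2$ vanish at $e$. As $g$ is homogeneous of degree
$1$, the function $g(\xi)-\ip{x_0}\xi$ with $x_0=\nabla g(e)$ is flat at $e$. Thus
$\ip{\vartheta(\omega)-x_0}\xi$ is flat on $\mathcal M$ at $\xi=e$. Differentiate it
in $\xi\in\omega^\perp$, and note that $(\xi,\omega)\mapsto\omega$ is a submersion.
We find that the spherical gradient of $\theta_+(\omega)-\ip{x_0}\omega$ is flat at
every $\omega\perp e$.

Now replace $V_2$ by $V_2(\cdot+x_0)$ with the phases \eqref{transl}. This does not
change $S_2$, and it replaces $\theta_+$ by $\theta_+-\ip{x_0}\omega$. So
Theorem~\ref{T1} applies with any great circle $\Sigma\subset e^\perp$, and
$V_1-V_2(\cdot+x_0)\in\cS$.

Conversely, if this inclusion holds, the translated phases \eqref{transl} of $V_2$
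are also phases of $V_1$. By Theorem~\ref{TY} the two amplitudes then have the same
singularities. We have established the following classification.

\begin{theorem}\label{T2}
Let $d\ge3$ and $\lambda>0$. Let $V_1,V_2$ satisfy \eqref{V} with any $\rho>0$, and
suppose that $V_2$ is not short-range. Then the following are equivalent.

{\rm(i)} For some choices of the modified free dynamics, the difference of the two
scattering amplitudes at the energy $\lambda$ is smooth near the diagonal.

{\rm(ii)} $V_1-V_2(\cdot+x_0)\in\cS$ for some $x_0\in\R^d$.
\end{theorem}

For short-range potentials and their usual scattering matrices,
Theorems~\ref{TY} and \ref{T1} give the same equivalence with $x_0=0$.

\begin{remark}{\rm
The translation remains even with the particular dynamics fixed in \cite{WY} for
$\rho>1/2$. It corresponds to
$\Phi_\pm=\pm\frac12\int_0^\infty(V(x\pm t\omega)-V(\pm t\omega))dt+o(1)$. Take
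$V_1=V_2(\cdot+x_0)+Y$, with $Y\in C_0^\infty$ chosen so that
$\int_0^\infty(V_1-V_2)(t\omega)dt=-2\ip{x_0}\omega$ for all $\omega$. The phases of
$V_1$ are then the translated phases \eqref{transl} of $V_2$, so $s_1-s_2$ is
smooth.}
\end{remark}

\section{Non-uniqueness theorem}

Let $d\ge2$ and let $V\in\cS^{-\rho}$ be radial. Fix a non-decreasing function
$\mu\ge0$ on $[0,\infty)$ such that
\begin{equation}\label{mu}
\int_1^\infty\mu(r)r^{-2}dr<\infty .
\end{equation}
We look for a radial $W=O(e^{-\mu(|x|)})$ which does not change $S$. The notation
of this section is independent of that of Sections 3--5.

\medskip\noindent{\bf 6.1 Separation of variables.}
Put $r=|x|=e^t$ and $q(t)=r^2V(r)$. If $Y_l$ is a spherical harmonic of degree $l$,
then $r^{1-d/2}v(t)Y_l$ solves $H\psi=\psi$ if and only if
\begin{equation}\label{ode}
v''+(e^{2t}-q)v=\nu^2v,\qquad\nu=\nu_l:=l+d/2-1 .
\end{equation}
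For $\nu\ge0$ the \emph{regular} solution is fixed by $v(t)/J_\nu(e^t)\to1$ as
$t\to-\infty$. With a rotation invariant dynamics, $SY_l=e^{2i\delta_l}Y_l$, where
\[
r^{1/2}v=c_l\sin(\varphi(r)-\pi\nu_l/2+\delta_l)+o(1),\qquad r\to\infty .
\]
Here $c_l\neq0$, the function $\varphi$ depends only on the dynamics,
$\varphi'\to1$, and the asymptotics can be differentiated; see \cite{GY,Yb}.

Let $\tilde v$ be the regular solution for $q+w$, where $w=r^2W$ and $W$ is
short-range. The Wronskian $v\tilde v'-v'\tilde v$ vanishes at $-\infty$ and has
derivative $wv\tilde v$. At $+\infty$ it tends to a non-zero multiple of
$\sin(\tilde\delta_l-\delta_l)$. Hence the matched scattering matrices of $V$ and
$V+W$ coincide if
\begin{equation}\label{goal}
\int_{-\infty}^\infty w\,v\,\tilde v\,dt=0\qquad
\text{for }\nu=\nu_l,\ l=0,1,\dots
\end{equation}

Put $\kappa=1-\rho/2$, fix $\gamma\in(\kappa,1)$, and let
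$E_A(t)=\exp(-\mu(e^t)-Ae^{\gamma t})$. We use the seminorms
\[
[q]_j=\max_{i\le j}\sup\frac{|q^{(i)}|}{e^{2\kappa t}},\qquad
\|P\|_j=\max_{i\le j}\sup\frac{|P^{(i)}|}{E_4},\qquad
|f|_j=\sup\frac{|f^{(j)}|}{e^{\kappa t}E_0}.
\]
By \eqref{V}, all $[q]_j$ are finite. Since $\mu$ is monotone and $\gamma>\kappa$,
\begin{equation}\label{wt}
\int_t^\infty e^{\kappa u}\exp(Ce^{\kappa u})E_A(u)\,du\le C'E_{A'}(t),
\qquad0\le A'<A .
\end{equation}

\medskip\noindent{\bf 6.2 Products of solutions.}
Let $q_1,\dots,q_4$ be real and smooth, with all $[q_i]_j$ finite, and let $v_i$ be
their regular solutions. We shall express integrals of $v_1v_2$ through integrals of
$v_3v_4$, independently of $\nu$. Transformation operators and their use for
products are classical \cite{M}; for the fixed energy problem see \cite{CS,DN}. What
we need in addition is a subexponential bound as $r\to\infty$.

In the half-plane $s\le t$ write $t=\sigma+\tau$, $s=\sigma-\tau$, $\tau\ge0$. The
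product $v_i(t)v_k(s)$ is annihilated by
\[
\partial_\sigma\partial_\tau+c,\qquad c=c_0-Q,\quad c_0=e^{2t}-e^{2s},\quad
Q=q_i(t)-q_k(s).
\]
Here $|Q|\le Ce^{2\kappa\sigma}e^{2\kappa\tau}$. In the variables $\xi=e^{2\sigma}$,
$\eta=2\cosh2\tau$, the operator $\partial_\sigma\partial_\tau+c_0$ is a multiple of
$\partial_\xi\partial_\eta+1/4$. Its Riemann function is therefore
\[
\mathcal R(\sigma,\tau;\sigma_1,\tau_1)
=J_0\Big(\sqrt{(\xi-\xi_1)(\eta-\eta_1)}\Big).
\]
The key point is that $|\mathcal R|\le1$ whenever
$(\sigma-\sigma_1)(\tau-\tau_1)\ge0$. It is here that the positivity of the energy
is used. Below, a constant in an estimate of a $j$-th derivative depends on the
$q_i$ only through bounds for $[q_i]_{\max(j-1,0)}$.

Define $K=K_{ik}$ by the equation
\[
K=\frac12\int_{-\infty}^\sigma\mathcal R(\sigma,\tau;\sigma_1,0)
(q_i-q_k)(\sigma_1)\,d\sigma_1
+\int_{-\infty}^\sigma\!\int_0^\tau\mathcal R\,QK\,d\tau_1d\sigma_1 .
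\]
The $n$-th term of the iteration series is at most
$Ce^{2\kappa\sigma}(Ce^{2\kappa t})^n/n!^2$. The sum satisfies
\[
K_\sigma=\tfrac12(q_i-q_k)(\sigma)-\int_0^\tau cK\,d\tau_1,\qquad
K_\tau=-\int_{-\infty}^\sigma cK\,d\sigma_1 .
\]
By induction, $K$ is smooth and its derivatives of order $j\ge0$ obey
\begin{equation}\label{K}
|\partial^jK|\le C_je^{\kappa(t+s)}\exp(C_je^{\kappa t}).
\end{equation}
As a function of $(t,s)$, it satisfies $K_{tt}-K_{ss}+cK=0$ and
$2\frac d{dt}K(t,t)=q_i-q_k$. Substitution in \eqref{ode} and two integrations by
parts show that
\begin{equation}\label{tr}
v_i(t)=v_k(t)+\int_{-\infty}^tK_{ik}(t,s)v_k(s)\,ds,\qquad\nu\ge0 .
\end{equation}
Taking $q_k=0$, we see that $|v_i|+|v_i'|\le C_\nu\exp(Ce^{\kappa t})$ and that
$v_i'\to0$ at $-\infty$.

Let $P\in L^1(\R)$ be smooth, with all $\|P\|_j$ finite. By \eqref{tr},
\begin{equation}\label{exp}
\int Pv_1v_2\,dt=\int Pv_3v_4\,dt
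+\iint_{s<t}\big(Bv_3(t)v_4(s)+B^\sharp v_4(t)v_3(s)\big)\,ds\,dt ,
\end{equation}
where
\[
B(t,s)=P(t)K_{24}(t,s)+\int_0^\infty P(t+u)K_{13}(t+u,t)K_{24}(t+u,s)\,du
\]
and $B^\sharp$ is obtained by interchanging $K_{13}$ and $K_{24}$. Since
$\partial_\sigma=\partial_t+\partial_s$, estimates \eqref{K} and \eqref{wt} give
$|\partial_\sigma^jB|\le C_j\|P\|_je^{2\kappa\sigma}E_3(t)$.

To reduce the double integral to the diagonal, take $c$ and $Q$ for the pair
$q_3,q_4$, and solve
\[
G=\int_\sigma^\infty\!\int_\tau^\infty\mathcal R\,(B+QG)\,d\tau_1d\sigma_1 .
\]
Iterating as before, and using $e^{2\kappa\sigma_1}=e^{2\kappa t_1}e^{-2\kappa\tau_1}$
with \eqref{wt}, we get
\[
|G|\le\int_\sigma^\infty\!\int_\tau^\infty\exp(Ce^{\kappa t_1})|B|\,d\tau_1d\sigma_1
\le C\|P\|_0e^{-2\kappa\tau}E_A(t),\qquad A<3 .
\]
We have $G_{\sigma\tau}+cG=B$, and $G\to0$ as $t\to\infty$. Hence
\[
G_\sigma=-\int_\tau^\infty(B-cG)\,d\tau_1,\qquad
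G_\tau=-\int_\sigma^\infty(B-cG)\,d\sigma_1 .
\]
All derivatives of $c$ are $O(e^{2\kappa t}+e^{2t})$. So induction and \eqref{wt}
give, for every $A<3$,
\begin{equation}\label{G}
|\partial_\sigma^jG|\le C_j\|P\|_je^{-2\kappa\tau}E_A(t),\qquad
|G_\tau|\le C\|P\|_0e^{-2\kappa\tau}E_A(t).
\end{equation}

For $f=v_3(t)v_4(s)$ we have
$Bf=\partial_\tau(G_\sigma f)-\partial_\sigma(Gf_\tau)$. Integrate this over
$\tau\ge0$. The boundary terms at infinity vanish by \eqref{G}; at $\sigma=-\infty$
we use $f_\tau\to0$ and dominated convergence. Since $ds\,dt=2\,d\sigma d\tau$,
\[
\iint_{s<t}Bf\,ds\,dt=\int Zv_3v_4\,d\sigma,\qquad
Z(\sigma)=2\int_0^\infty(B-cG)(\sigma,\tau)\,d\tau .
\]

Let us estimate $Z^{(j)}$. For $j\ge1$, the only term of $\partial_\sigma^j(B-cG)$
which involves $j$ derivatives of the potentials is
\[
(\partial_\sigma^jQ)\,G
=G\,\partial_\tau\big(q_3^{(j-1)}(\sigma+\tau)+q_4^{(j-1)}(\sigma-\tau)\big).
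\]
We integrate it by parts in $\tau$. After that, all integrands and the boundary
term are bounded by $C_j\|P\|_je^{2\kappa\sigma}E_2(t)$. As
$e^{2\kappa\sigma}\le e^{\kappa\sigma}e^{\kappa t}$, estimate \eqref{wt} gives
$|Z|_j\le C_j\|P\|_j$.

Construct $Z^\sharp$ from $B^\sharp$ in the same way, and put $TP=P+Z+Z^\sharp$. This
proves parts (a) and (b) of the next proposition. Part (c) is clear from the
formulas for $B$, $G$ and $Z$. Part (d) follows from dominated convergence in the
iteration series.

\begin{prop}\label{P5}
The real linear operator $T=T(q_1,q_2;q_3,q_4)$ has the following properties.

{\rm(a)} $\int Pv_1v_2\,dt=\int(TP)v_3v_4\,dt$ for all $\nu\ge0$.

{\rm(b)} $|TP-P|_j\le C_j\|P\|_j$, where $C_j$ depends on the $q_i$ only through
bounds for $[q_i]_{\max(j-1,0)}$.

{\rm(c)} If $P=0$ for $t\ge0$, then $TP=0$ for $t\ge0$.

{\rm(d)} If $P$ and the $q_i$ converge pointwise, with $\|P\|_0$ and $[q_i]_0$
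bounded, then $TP$ converges pointwise to the corresponding limit.
\end{prop}

\medskip\noindent{\bf 6.3 The linear problem.}
With a function $P(t)$ we associate the radial function $p(x)=|x|^{-2}P(\log|x|)$.
The Fourier transform of $|r^{1-d/2}J_{\nu_l}(r)Y_l|^2$ is supported in the ball
$|\xi|\le2$. More precisely, $r^{1-d/2}J_{\nu_l}(r)Y_l$ is a multiple of
$\int e^{i\ip x\omega}Y_l(\omega)d\omega$. Therefore, for $p\in L^1(\R^d)$,
\begin{equation}\label{lin}
\hat p=0\text{ for }|\xi|\le2\quad\Longrightarrow\quad
\int P(t)J_{\nu_l}(e^t)^2dt=0\ \text{ for all }l .
\end{equation}

The function $\mu_1(r)=\mu(r+1)+6(r+1)^\gamma$ also satisfies \eqref{mu}. By the
classical theorem of Paley--Wiener, Ingham and Levinson \cite[Chapter IV]{K}, there
is an entire function $g_1$ of arbitrarily small exponential type with $g_1(0)=1$
and $|g_1(u)|\le Ce^{-\mu_1(\sqrt d|u|)}$ on $\R$. Let $g$ be the average of
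$\prod_i|g_1(x_i)|^2$ over rotations. Then $g$ is real and radial, $g(0)=1$, and
$\hat g$ is supported in $|\xi|\le1$. Moreover, $g=O(e^{-2\mu_1(|x|)})$ and all
derivatives of $g$ are bounded. By the Landau--Kolmogorov inequalities they are all
$O(e^{-\mu_1(|x|)})$.

We use $g$ twice. First, let $\phi=g\phi_1$, where $\phi_1\in\cS$ is real and radial
and $\hat\phi_1=1$ for $|\xi|\le3$. Then $\hat\phi=1$ for $|\xi|\le2$. For $P\in L^1$
supported in $t\le0$, let $\mathcal EP$ be the function associated with $p*\phi$. By
\eqref{lin} and the decay of $\phi$,
\begin{equation}\label{E}
\int(\mathcal EP-P)J_{\nu_l}(e^t)^2dt=0,\qquad
\|\mathcal EP\|_j+|\mathcal EP|_j\le C_j\|P\|_{L^1}.
\end{equation}

Second, let $P_0$ be associated with $gp_1$, where $\hat p_1\in C_0^\infty(|\xi|>3)$
is real and radial. All $\|P_0\|_j$ and $|P_0|_j$ are finite, and \eqref{lin}
applies to $P_0$. For $\nu_*=(d-1)/2$ the function $g\,|x|^{2-d}J_{\nu_*}(|x|)^2$
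behaves like a multiple of $|x|$ at the origin. It is not smooth, so its Fourier
transform does not have compact support. Hence we can choose $p_1$ so that
\begin{equation}\label{nz}
\int P_0(t)J_{\nu_*}(e^t)^2dt\ne0 .
\end{equation}

\medskip\noindent{\bf 6.4 The fixed point.}
For $\ell\ge0$ let $\chi$ be smooth, $0\le\chi\le1$, with $\chi=0$ for
$t\le-\ell-1$ and $\chi=1$ for $t\ge-\ell$. We seek $w$ in the form $\chi f$. Put
\[
T_f=T(0,0;q,q+\chi f),\qquad T_f'=T(q,q+\chi f;0,0),
\]
and, for $\delta>0$,
\[
\mathcal F(f)=T_f\big(\delta P_0+\mathcal ET'_f((1-\chi)f)\big).
\]
This is well defined by Proposition~\ref{P5}(c). We consider $\mathcal F$ on the set
\[
\mathcal K=\{f\in C^\infty(\R;\R):|f|_j\le M_j\text{ for all }j\ge0\},
\]
which is convex and compact in $C^\infty(\R)$.

If $M_0\le e^{-\kappa(\ell+1)}$, then $[\chi f]_0\le1$. The constant $C_0$ in
Proposition~\ref{P5}(b) is then independent of $f$ and $\ell$. The function
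$h=(1-\chi)f$ is supported in $t\le-\ell$, so that
\[
\|T_f'h\|_{L^1}\le\|h\|_{L^1}+C\|h\|_0\le Ce^{-\kappa\ell}M_0 .
\]
By \eqref{E} there is $C_*$, independent of $f$, $\ell$ and $\delta$, such that
\begin{equation}\label{map}
|T_fP_0|_0\le C_*,\qquad
|\mathcal F(f)-\delta T_fP_0|_0\le C_*e^{-\kappa\ell}M_0 .
\end{equation}

The function $T_0P_0$ does not depend on $\ell$. By \eqref{nz} and
Proposition~\ref{P5}(a) it is non-zero at some point $t_0$. Fix $\ell\ge|t_0|$ so
large that
\begin{equation}\label{ell}
C_*e^{-\kappa\ell}\le\tfrac12,\qquad
2C_*^2e^{-\kappa\ell}e^{\kappa t_0}<|T_0P_0(t_0)| .
\end{equation}
Then take any $\delta$ with $M_0:=2C_*\delta\le e^{-\kappa(\ell+1)}$. By \eqref{map},
$|\mathcal F(f)|_0\le M_0$. For $j\ge1$, Proposition~\ref{P5}(b) and \eqref{E} bound
$|\mathcal F(f)|_j$ in terms of $M_0,\dots,M_{j-1}$ only. We define $M_j$ recursively
as this bound. Thus $\mathcal F$ maps $\mathcal K$ into itself.

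On $\mathcal K$, convergence in $C^\infty$ is the same as pointwise convergence. So
$\mathcal F$ is continuous by Proposition~\ref{P5}(d) and dominated convergence. By
the Schauder--Tychonoff theorem it has a fixed point $f$.

Let $v,\tilde v$ be the regular solutions for $q$ and $q+\chi f$ with $\nu=\nu_l$.
By Proposition~\ref{P5}(a), \eqref{lin} and \eqref{E},
\[
\int fv\tilde v\,dt=\int(\delta P_0+\mathcal ET_f'h)J_{\nu_l}(e^t)^2dt
=\int(T_f'h)J_{\nu_l}(e^t)^2dt=\int hv\tilde v\,dt .
\]
Therefore $w=f-h=\chi f$ satisfies \eqref{goal}.

If $w$ were zero, we would have $T_f=T_0$ and $f(t_0)=0$. This contradicts
\eqref{map} and \eqref{ell}. Finally, $W(x)=|x|^{-2}w(\log|x|)$ vanishes near the
origin, so it is smooth on $\R^d$. Since $0<\sup|W|\le C\delta$, letting
$\delta\to0$ produces infinitely many such functions. This completes the proof of
our last result.

\begin{theorem}\label{T3}
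Let $d\ge2$ and $\lambda>0$. Let $V$ be radial and satisfy \eqref{V} with any
$\rho>0$, and let $\mu\ge0$ be a non-decreasing function satisfying \eqref{mu}. Then
there are infinitely many real radial $W\in\cS$, vanishing near the origin, such
that
\[
|\partial^\alpha W(x)|\le C_\alpha e^{-\mu(|x|)}\quad\text{for all }\alpha,
\]
and such that the scattering matrices of $V$ and $V+W$ at the energy $\lambda$,
defined by the same free dynamics, are equal. In particular, in every dimension
$d\ge2$ there are non-zero real Schwartz potentials with $S(\lambda)=I$.
\end{theorem}

To ensure $W\in\cS$ when $\mu$ grows slowly, one applies the construction to
$\mu(r)+\sqrt r$.

\begin{remark}{\rm
One may take $\mu(r)=r^\gamma$ with any $\gamma<1$, or $\mu(r)=r/\log^2r$ for large
$r$. The theorem fails for $\mu(r)=\eps r$ and $V=0$, by \cite{No,ER,UV} for $d\ge3$
and by \cite{GN} for $d=2$. We do not know whether every non-radial $V$ admits a
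perturbation which preserves $S(\lambda)$.}
\end{remark}

\end{document}
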